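\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,hmarginratio={1:1}]{geometry}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}_+}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Resonance asymptotics for a small Neumann window]{An elementary proof of the resonance asymptotics for a small Neumann window}
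\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Froehly determined how a simple resonance of an elliptic Dirichlet problem on a domain with a cylindrical end moves when a small Neumann window is opened. We give a short proof of his two theorems, with the same remainder terms. One estimate for the Poisson kernel of the half-space reduces both the non-threshold and the threshold case to a scalar fixed point equation.
\end{abstract}

\maketitle

\section{Introduction}
Take a second-order elliptic operator on a domain in $\RR^d$ with a cylindrical end, and replace the Dirichlet condition by the Neumann condition on a window of size $\ell$. We ask how far this moves a given eigenvalue or resonance. For the Laplacian on a strip an eigenvalue appears at a distance of order $\ell^4$ below the essential spectrum \cite{ExVu}. The leading coefficient was found by matching asymptotic expansions, see Popov \cite{Popov} and, for cylinders in any dimension, Gadyl'shin \cite{Gad}. H\"anel and Weidl \cite{HW} derived it from the explicit symbol of the Dirichlet-to-Neumann operator of the strip. Eigenvalues of the Laplacian on bounded domains have been treated by monotonicity formulae and blow-up \cite{FNO} and by means of a boundary torsional rigidity \cite{AO}; see \cite{BORS} for an abstract self-adjoint theory. The result for general operators and for resonances is due to Froehly \cite[Theorems 2.1 and 2.2]{Froehly}. His proof continues the Dirichlet-to-Neumann operator meromorphically, places it in the Boutet de Monvel calculus, expands its symbol and its kernel, and then applies the Gohberg--Sigal theory and sums a series of traces.

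The purpose of this note is to prove Froehly's theorems without any of these steps. We do not extend boundary data on the window by a solution of the equation. We extend them by a cut-off harmonic function on the half-space. This extension solves the equation only up to an error $\cO(\ell^{1/2})$ in $H^{-1}$, but the error enters the problem quadratically and so costs only $\cO(\ell)$. Two linear equations then give the perturbed resolvent explicitly, and its pole is the fixed point of a scalar contraction. Beyond elementary functional analysis we use the Poisson kernel and the smoothness of the unperturbed resonance solution near the window. Unique continuation is needed only for a degenerate case, which is treated in the appendix.

Several ingredients are borrowed. Splitting off the rank-one pole of a resolvent to reach a scalar equation is the classical method for weak coupling \cite{Simon}, and an instance of a Schur complement \cite{SZ}. Gadyl'shin \cite[Section 2]{Gad} uses it for regular perturbations of waveguides. For windows he observes that he has no such equation and turns to matched expansions; Theorem \ref{th:resolvent} below supplies one. The half-space operator $\cQ_0$ is the model operator of \cite{HW,Froehly}, and our extension is the leading boundary layer term familiar from \cite{Ilin}. What we add is the use of this term as a complement of $H^1_0$ in the form domain, together with the estimates of Lemma \ref{lemma:extension}.

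\section{Statement of the problem and results}
Let $\Omega\subseteq\RR^d$, $d\ge2$, be open and connected with locally Lipschitz boundary. Its part in $\{x_1\le0\}$ is bounded, and its part in $\{x_1\ge0\}$ is a half-cylinder $[0,\infty)\times G$. Let
$$ Au=-\dv(\mathbf a\nabla u)+au , $$
where the matrix $\mathbf a$ is real, symmetric and uniformly positive definite, and $a\ge0$. Both coefficients are Lipschitz continuous and independent of $x_1$ for large $x_1$. We write $\mathbf n$ for the outer unit normal and $\gamma_1u=\mathbf n\cdot\mathbf a\nabla u$ for the conormal derivative.

Let $\kappa:U\to\RR^{d-1}$ be a smooth chart of $\partial\Omega$ whose image is star-shaped about $0$. Given a non-empty open set $\Sigma$ with compact closure in $U$, the windows
$$ \Sigma_\ell:=\kappa^{-1}(\ell\,\kappa(\Sigma)),\qquad 0<\ell<1, $$
shrink to $s_0:=\kappa^{-1}(0)$. Near this point the boundary and the coefficients are assumed to be smooth.

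All pairings in this note are \emph{bilinear}. Thus $\scal{f}{u}$ is $\int fu$ or the value of a functional $f$ at $u$, we put $(u\otimes u)f=\scal{f}{u}u$, and an operator $T$ is called symmetric if $\scal{f_1}{Tf_2}=\scal{f_2}{Tf_1}$. We set
$$ \fa_\omega[u,v]:=\int_\Omega \mathbf a\nabla u\cdot\nabla v+(a-\omega^2)uv\dd x , $$
$$ V_0:=H^1_0(\Omega),\qquad V_\ell:=\{u\in H^1(\Omega):u=0\text{ on }\partial\Omega\setminus\overline{\Sigma_\ell}\}. $$
For $\ell\ge0$ let $A_\ell$ be the self-adjoint realisation of $A$ with form domain $V_\ell$, and let
$$ R_\ell(\omega):=(A_\ell-\omega^2)^{-1},\qquad\omega\in\HH:=\{\Im\omega>0\}. $$
We fix $\beta>0$ and regard $R_\ell(\omega)$ as an operator from $L_{2,-\beta}:=e^{-\beta|x|}L_2(\Omega)$ to $H^1_\beta:=e^{\beta|x|}H^1(\Omega)$. As in \cite[Section 3.2]{Froehly}, a \emph{resonance} is a pole of the meromorphic continuation of this function, and it is \emph{simple} if its residue has rank one. The continuation of $R_0$ to a given resonance is therefore part of the hypotheses below. The continuation of $R_\ell$ to the same sheet will be constructed in the proof.

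\medskip
\noindent\textbf{First result (away from the thresholds).}
Suppose that $R_0$ continues meromorphically along a path from $\HH$ to a neighbourhood of $\lambda_0\ne0$, and that $\lambda_0$ is a simple resonance. We use the variable $\tau$ given by $\omega=\lambda_0-\tau$. By Lemma \ref{lemma:pole} there is a solution $u_0$ of the Dirichlet problem for $A-\lambda_0^2$, unique up to sign, such that
\begin{equation}\label{eq:normalisation}
 R_0(\omega)=\frac{u_0\otimes u_0}{\tau}+\cO(1)\qquad\text{as }\tau\to0 .
\end{equation}

\begin{theorem}\label{th:main1}
If $\varepsilon>0$ is small and $0<\ell<\ell_0(\varepsilon)$, then the disc $|\omega-\lambda_0|<\varepsilon$ contains precisely one resonance $\lambda(\ell)$ of $A_\ell$. It is simple, and
$$ \lambda(\ell)=\lambda_0-\nu\,\gamma_1u_0(s_0)^2\,\ell^d+\cO(\ell^{d+1}), $$
with the constant $\nu>0$ defined in \eqref{eq:nu}.
\end{theorem}

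\noindent\textbf{Second result (at a threshold).}
Let $\lambda_0=\Lambda\in\RR\setminus\{0\}$ be a branching point of order two. This means that, with $\omega=\Lambda-\tau^2$, the function $R_0$ continues meromorphically from the quadrant $\Re\tau>0>\Im\tau$ to a neighbourhood of $\tau=0$. Suppose that its residue at $\tau=0$ has rank one and that $\Lambda^2$ is not an eigenvalue of $A_0$. Lemma \ref{lemma:pole} again provides $u_0$ with \eqref{eq:normalisation}.

\begin{theorem}\label{th:main2}
If $\varepsilon>0$ is small and $0<\ell<\ell_0(\varepsilon)$, then the two sheets over the disc $|\omega-\Lambda|<\varepsilon$ together contain precisely one resonance $\lambda(\ell)$ of $A_\ell$. It is simple, it differs from $\Lambda$, and
$$ \lambda(\ell)=\Lambda-\nu^2\,\gamma_1u_0(s_0)^4\,\ell^{2d}+\cO(\ell^{2d+1}), $$
with the same constant $\nu$.
\end{theorem}

\begin{remark}
The normalisation in \cite{Froehly} is slightly different. The constant there is $\nu/(2\lambda_0)$, and the resonance solution in the first theorem is $\sqrt{2\lambda_0}\,u_0$, which gives the same formula. Our choice keeps the constant positive for non-real $\lambda_0$. The threshold formula of \cite{Froehly} must likewise be read with $\sqrt{2\Lambda}\,u_0$; compare the example in Section \ref{sec:formula}.
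\end{remark}

We prove both theorems together, writing $\omega=\lambda_0-\tau^m$ with $m=1$ or $m=2$.

\section{The pole of the Dirichlet resolvent}
On the Riemann surface of $R_0$ we choose a connected, relatively compact open set $Z$ which contains a disc $|\tau|\le2\eta$ about the given resonance, as well as a non-empty open set $Z_+$ of points of the original half-plane $\HH$. The other poles of $R_0$ and the other zeros of $\tau$ form a discrete set, so we may assume that $\overline Z$ avoids them. For $m=2$ a small disc in the $\tau$-plane will do.

Let $W:=e^{\beta|x|}V_0\subseteq H^1_\beta$. Its dual satisfies $L_{2,-\beta}\subseteq W'\subseteq V_0'$, and the first inclusion is dense. For $\omega\in\HH$ and $f\in V_0'$ we denote, as usual, by $R_0(\omega)f$ the unique $v\in V_0$ with $\fa_\omega[v,\cdot]=f$. The next lemma concerns only the unperturbed problem. It is of a standard type, cf.\ \cite[Chapters 2 and 3]{DZ}, and we prove it for completeness.

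\begin{lemma}\label{lemma:pole}
There are $u_0\in W\setminus\{0\}$ with $(A-\lambda_0^2)u_0=0$ and a bounded holomorphic function $\tilde R:Z\to\mathcal L(W',W)$ with symmetric values such that
$$ R_0=\tilde R+\tau^{-1}u_0\otimes u_0 . $$
\end{lemma}

\begin{proof}
For large $k>0$ the form $\fa_{ik}[e^{-\beta|x|}u,e^{\beta|x|}\overline v]$ is coercive on $V_0$. By the Lax--Milgram lemma $R_0(ik)$ is then bounded from $W'$ to $e^{-\beta|x|}V_0$. Hence the identity
$$ R_0(\omega)=R_0(ik)+(\omega^2+k^2)R_0(\omega)R_0(ik) $$
continues $R_0$ as a meromorphic function with values in $\mathcal L(W',W)$. By density, its poles and the rank of its residue are unchanged. It is symmetric on $Z_+$ and therefore everywhere. The residue at $\tau=0$ is thus symmetric of rank one, so it has the form $u_0\otimes u_0$.

Let $T_j$ be the coefficient of $\tau^{-j}$ in $R_0$, let $n$ be the order of the pole, and put $L=A-\lambda_0^2$. It remains to show that $n=1$, since $(A-\omega^2)R_0=I$ then gives $Lu_0=0$.

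If $m=1$, this equation yields $LT_j=-2\lambda_0T_{j+1}+T_{j+2}$ for $j\ge1$. So $LT_1=\scal{\cdot}{u_0}Lu_0$ is symmetric, which forces $Lu_0=\mu u_0$ for some $\mu\in\CC$. The recursion also gives $L^nT_1=0$ and $L^{n-1}T_1=(-2\lambda_0)^{n-1}T_n\ne0$. The first relation shows that $\mu=0$, and the second then shows that $n=1$.

If $m=2$, then $\Lambda^2$ is not an eigenvalue, so $\delta R_0(\Lambda+i\delta)\to0$ strongly in $L_2(\Omega)$ as $\delta\downarrow0$ by the spectral theorem. Since $|\tau|^2=\delta$ on this ray, we get $n<2$.
\end{proof}

\section{Harmonic extension from the window}
We first choose coordinates in which the principal part of $A$ at $s_0$ is a multiple of the Laplacian. Write $\xi=(t,\xi_d)$ and $\RR^d_+=\{\xi_d>0\}$. The map $\Psi(\xi)=\kappa^{-1}(t)-\xi_d\,\mathbf n(s_0)$ is a diffeomorphism near $0$. Choose an orthogonal matrix $O$ such that $M=D\Psi(0)^{-1}\mathbf a(s_0)^{1/2}O$ maps $\RR^d_+$ onto itself, and put $\Phi=\Psi\circ M$. We use $\Phi$ as a coordinate system on a small ball $B=\{|\xi|<r\}$.

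In these coordinates $\Omega$ becomes $B_+=B\cap\RR^d_+$. Because $M$ is linear, $\Sigma_\ell$ becomes $\ell S$ with the fixed bounded open set $S=M^{-1}\kappa(\Sigma)\subseteq\RR^{d-1}$. The surface measure is $\sigma(t)\dd t$ with a smooth $\sigma>0$. If $u$ is supported in $B$, then
$$ \fa_\omega[u,v]=\int_{B_+}\mathbf b\nabla u\cdot\nabla v+q_\omega uv\dd\xi , $$
where $q_\omega$ is bounded uniformly on $Z$ and
\begin{equation}\label{eq:frozen}
 \mathbf b=|\det D\Phi|\,D\Phi^{-1}\mathbf a\,D\Phi^{-\top}=\rho I+\cO(|\xi|),\qquad\rho:=\sqrt{\det\mathbf a(s_0)} .
\end{equation}

Let $X:=\{g\in H^{1/2}(\RR^{d-1}):\supp g\subseteq\overline S\}$. For $g\in X$ let $Pg$ be the Poisson integral of $g$, that is, the harmonic function on $\RR^d_+$ whose Fourier transform in $t$ is $e^{-|\theta|\xi_d}\hat g(\theta)$. We define
$$ \scal{\cQ_0g}{h}:=\rho\int_{\RR^d_+}\nabla Pg\cdot\nabla Ph\dd\xi,\qquad
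 \|g\|^2:=\scal{\cQ_0g}{\overline g}=\rho\int|\theta|\,|\hat g(\theta)|^2\dd\theta . $$
As $S$ is bounded, $|\hat g|\le C\|g\|_{L_2}$. A fixed small ball about $\theta=0$ therefore carries at most half of $\int|\hat g|^2$, and so $\|g\|_{L_2}\le C\|g\|$. Thus $\|\cdot\|$ is equivalent to the $H^{1/2}$-norm on $X$. With this norm $\cQ_0:X\to X'$ is an isometric isomorphism by the Riesz theorem, and $\scal{\psi}{\cQ_0^{-1}\psi}=\|\psi\|_{X'}^2$ for every real $\psi\in X'$. The constant in the theorems is
\begin{equation}\label{eq:nu}
 \nu:=\sigma(0)^2\scal{\mathbf 1}{\cQ_0^{-1}\mathbf 1}=\sup_{\|g\|=1}\Big|\int g(t)\,\sigma(0)\dd t\Big|^2>0 .
\end{equation}
It is a boundary torsional rigidity of the blown-up window, as in \cite{FNO,AO}.

Fix $\chi\in C_c^\infty(B)$ with $\chi=1$ near $0$, and let $\ell$ be so small that $\chi=1$ on $\ell\overline S$. We define
$$ w_g(\xi):=\ell^{1-d/2}(Pg)(\xi/\ell),\qquad Jg:=\chi w_g , $$
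and extend $Jg$ by zero to $\Omega$. The trace of $Jg$ is $\ell^{1-d/2}g(t/\ell)$. Every element of $V_\ell$ has a trace of this form for a unique $g\in X$, so
\begin{equation}\label{eq:splitting}
 V_\ell=V_0\dotplus JX .
\end{equation}
From now on all constants are independent of $\ell$ and of the point of $Z$.

\begin{lemma}\label{lemma:extension}
For $g,h\in X$ and $v\in W$ we have $\|Jg\|_{H^1_\beta}\le C\|g\|$ and
\begin{align}
 |\fa_\omega[Jg,Jh]-\scal{\cQ_0g}{h}|&\le C\ell\,\|g\|\,\|h\|,\label{eq:diagonal}\\
 |\fa_\omega[Jg,v]|&\le C\ell^{1/2}\|g\|\,\|v\|_W.\label{eq:offdiagonal}
\end{align}
\end{lemma}

\begin{proof}
The Poisson kernel $c_d\,\xi_d|\xi|^{-d}$ is homogeneous of degree $1-d$, and $\|g\|_{L_1}\le C\|g\|$. Hence
$$ |Pg(\xi)|+|\xi|\,|\nabla Pg(\xi)|\le C|\xi|^{1-d}\|g\|\qquad\text{for }|\xi|\ge2\sup_{t\in S}|t| . $$
On the remaining half-ball the $H^1$-norm of $Pg$ is at most $C\|g\|$, because $\|Pg(\cdot,\xi_d)\|_{L_2}\le\|g\|_{L_2}$. Since $|\xi|^{1-2d}$ is integrable at infinity for $d\ge2$, we obtain the case $\ell=1$ of
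$$ \int_{\RR^d_+}|\xi|\,|\nabla w_g|^2+\frac{|w_g|^2}{\ell+|\xi|}\dd\xi\le C\ell\,\|g\|^2 . $$
The general case follows by scaling. Consequently
\begin{equation}\label{eq:key}
 e_g:=|\xi|^{1/2}|\nabla w_g|+\mathbf 1_B|w_g|\qquad\text{satisfies}\qquad\|e_g\|_{L_2(\RR^d_+)}\le C\ell^{1/2}\|g\| .
\end{equation}
Scaling also gives $\rho\int\nabla w_g\cdot\nabla w_h=\scal{\cQ_0g}{h}$, and the bound on $Jg$ follows.

By \eqref{eq:frozen}, the functions $\chi\mathbf b-\rho I$, $\chi^2\mathbf b-\rho I$ and $\nabla\chi$ are bounded on $\RR^d_+$ by $C\min(1,|\xi|)\le C|\xi|^{1/2}$. The difference in \eqref{eq:diagonal} is the integral over $\RR^d_+$ of
\begin{multline*}
 (\chi^2\mathbf b-\rho I)\nabla w_g\cdot\nabla w_h+\chi\,\mathbf b\nabla\chi\cdot(w_g\nabla w_h+w_h\nabla w_g)\\
 +(\mathbf b\nabla\chi\cdot\nabla\chi+q_\omega\chi^2)\,w_gw_h .
\end{multline*}
This is bounded by $Ce_ge_h$, so \eqref{eq:key} gives \eqref{eq:diagonal}.

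In \eqref{eq:offdiagonal} we may multiply $v$ by a fixed function in $C_c^\infty(B)$ which equals $1$ near $\supp\chi$. Then $v\in H^1_0(B_+)$, and $\int\nabla w_g\cdot\nabla v=0$ because $w_g$ is harmonic. Therefore
$$ \fa_\omega[Jg,v]=\int_{B_+}(\chi\mathbf b-\rho I)\nabla w_g\cdot\nabla v+w_g\,\mathbf b\nabla\chi\cdot\nabla v+q_\omega\chi w_gv\dd\xi . $$
The integrand is bounded by $Ce_g(|v|+|\nabla v|)$, and \eqref{eq:key} applies again.
\end{proof}

\section{The asymptotic formula}\label{sec:formula}
\subsection{The perturbed resolvent}
We define $E:X\to W'$, $K:X\to H^1_\beta$, $\cQ:X\to X'$ and $\varphi\in X'$ by
\begin{gather*}
 \scal{Eg}{v}:=\fa_\omega[Jg,v],\qquad K:=J-\tilde RE,\qquad\scal{\varphi}{g}:=\scal{Eg}{u_0},\\
 \scal{\cQ g}{h}:=\fa_\omega[Kg,Jh]=\fa_\omega[Jg,Jh]-\scal{Eh}{\tilde REg}.
\end{gather*}
All four depend on $\ell$ and are holomorphic on $Z$, and $\cQ$ is symmetric. By Lemmas \ref{lemma:pole} and \ref{lemma:extension}, $K$ is bounded while $E$ and $\varphi$ are $\cO(\ell^{1/2})$. Since $E$ occurs twice in the last term, we have $\cQ=\cQ_0+\cO(\ell)$. For small $\ell$ the operator $\cQ$ is thus invertible on all of $Z$, and
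\begin{equation}\label{eq:inverse}
 \cQ^{-1}=\cQ_0^{-1}+\cO(\ell).
\end{equation}
We obtain two more holomorphic functions on $Z$,
\begin{equation}\label{eq:F}
 F:=\scal{\varphi}{\cQ^{-1}\varphi}=\cO(\ell),\qquad u_\ell:=u_0-K\cQ^{-1}\varphi=u_0+\cO(\ell^{1/2}).
\end{equation}
Let $K^\top:L_{2,-\beta}\to X'$ be given by $\scal{K^\top f}{h}=\scal{f}{Kh}$.

\begin{theorem}\label{th:resolvent}
For small $\ell$ the resolvent $R_\ell$ continues meromorphically from $Z_+$ to $Z$, and
\begin{equation}\label{eq:resolvent}
 R_\ell=\tilde R+K\cQ^{-1}K^\top+\frac{u_\ell\otimes u_\ell}{\tau-F}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:F} the function $\tau-F$ does not vanish identically, so the right-hand side is meromorphic on $Z$. It suffices to check the formula at points of $Z_+$ where $\tau\ne F$.

Let $f\in L_{2,-\beta}$ and $u=R_\ell f$, so that $\fa_\omega[u,\cdot]=f$ on $V_\ell$. Write $u=v+Jg$ according to \eqref{eq:splitting}. Testing with $V_0$ gives $v=R_0(f-Eg)$. By Lemma \ref{lemma:pole} this means
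\begin{equation}\label{eq:first}
 u=\tilde Rf+Kg+cu_0,\qquad\text{where}\quad\tau c=\scal{f}{u_0}-\scal{\varphi}{g}.
\end{equation}
Testing with $Jh$ now gives $\scal{Eh}{\tilde Rf}+\scal{\cQ g}{h}+c\scal{\varphi}{h}=\scal{f}{Jh}$. Since $\tilde R$ is symmetric, this says that
$$ g=\cQ^{-1}(K^\top f-c\varphi). $$
We insert this into \eqref{eq:first} and use the symmetry of $\cQ^{-1}$. The result is
$$ u=\tilde Rf+K\cQ^{-1}K^\top f+cu_\ell,\qquad(\tau-F)c=\scal{f}{u_\ell}, $$
which is \eqref{eq:resolvent}.
\end{proof}

\subsection{Proof of the two theorems}
By \eqref{eq:F} and Cauchy's estimate, $F$ and $\mathrm dF/\mathrm d\tau$ are $\cO(\ell)$ on the disc $|\tau|\le\eta$. For small $\ell$ the function $F$ is therefore a contraction of this disc into its interior. So $\tau-F$ has exactly one zero $\tau_\ell$ there, and the zero is simple. The first two terms of \eqref{eq:resolvent} are holomorphic, and $u_\ell\ne0$ by \eqref{eq:F}. Hence $\tau_\ell$ is a pole of $R_\ell$ with a residue of rank one, and there is no other pole in the disc. This proves existence, uniqueness and simplicity, with
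$$ \lambda(\ell)=\lambda_0-\tau_\ell^m,\qquad\varepsilon=\eta^m . $$

From $|\tau_\ell-F(0)|=|F(\tau_\ell)-F(0)|\le C\ell|\tau_\ell|$ we get $\tau_\ell=(1+\cO(\ell))F(0)$. Let $\varphi_0$ be the value of $\varphi$ at $\tau=0$. Then \eqref{eq:inverse} gives
\begin{equation}\label{eq:tau}
 \tau_\ell=\scal{\varphi_0}{\cQ_0^{-1}\varphi_0}+\cO\big(\ell\,\|\varphi_0\|_{X'}^2\big).
\end{equation}
The function $u_0$ solves a homogeneous Dirichlet problem, so it is smooth up to the boundary near $s_0$. With $p:=\sigma\,\gamma_1u_0$, Green's formula reads
\begin{equation}\label{eq:green}
 \scal{\varphi_0}{g}=\fa_{\lambda_0}[Jg,u_0]=\int_{\partial\Omega}\gamma_1u_0\,Jg=\ell^{d/2}\int p(\ell t)\,g(t)\dd t .
\end{equation}
Thus $\varphi_0=\ell^{d/2}\big(p(0)\mathbf 1+\cO(\ell)\big)$ in $X'$. By \eqref{eq:tau} and \eqref{eq:nu},
$$ \tau_\ell=\nu\,\gamma_1u_0(s_0)^2\,\ell^d+\cO(\ell^{d+1}). $$
For $m=1$ this is the formula of Theorem \ref{th:main1}, and for $m=2$ its square is the formula of Theorem \ref{th:main2}.

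It remains to see that $\tau_\ell\ne0$ if $m=2$. This is clear when $\gamma_1u_0(s_0)\ne0$, and the appendix proves it in general. \qed

\begin{remark}
If $p(t)=p_k(t)+\cO(|t|^{k+1})$ with a homogeneous polynomial $p_k$ of degree $k$, then \eqref{eq:tau} and \eqref{eq:green} give the more precise statement
$$ \tau_\ell=\scal{p_k}{\cQ_0^{-1}p_k}\,\ell^{d+2k}+\cO(\ell^{d+2k+1}). $$
For eigenvalues of the Laplacian on bounded domains the leading term is known from \cite{FNO,AO}. Note also that the geometry at infinity entered only through the assumed continuation of $R_0$. The proof therefore applies unchanged to several cylindrical ends.
\end{remark}

\begin{example}
Let $A=-\Delta$ on $\RR\times(0,\pi)$, $\Sigma_\ell=(-\ell,\ell)\times\{0\}$ and $\Lambda=1$. The singular part of the kernel of $R_0$ is $\sin x_2\sin\tilde x_2/(\pi\sqrt{1-\omega^2})$, so $\gamma_1u_0(s_0)^2=1/(\pi\sqrt2)$. Moreover $\cQ_0^{-1}\mathbf 1=\sqrt{1-t^2}$ on $(-1,1)$, so $\nu=\pi/2$. We find $1-\lambda(\ell)^2=\ell^4/4+\cO(\ell^5)$, in agreement with \cite{Popov,HW}.
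\end{example}

\section{Appendix: the resonance leaves the threshold}
Let $m=2$. We show that $\tau_\ell\ne0$ for all small $\ell$, whatever the value of $\gamma_1u_0(s_0)$.

Take a real $f\in C_c^\infty(\Omega)$ and $\omega=\Lambda+i\delta$, that is, $\tau=e^{-i\pi/4}\delta^{1/2}$. Then $\Im\scal{f}{R_0f}=2\Lambda\delta\|R_0f\|_{L_2}^2$. Multiplying by $\Lambda\delta^{1/2}$ and letting $\delta\downarrow0$ we obtain
$$ \Lambda\Im\big(e^{i\pi/4}\scal{f}{u_0}^2\big)\ge0 . $$
Hence the real-linear map $f\mapsto\scal{f}{u_0}$ is not onto $\CC$, and its range lies in a line. This means that $u_0$ is a complex multiple of a real function. So $\varphi_0$ is a complex multiple of a real functional, and $|\scal{\varphi_0}{\cQ_0^{-1}\varphi_0}|=\|\varphi_0\|_{X'}^2$. Now \eqref{eq:tau} yields
$$ |\tau_\ell|\ge(1-C\ell)\,\|\varphi_0\|_{X'}^2 . $$

To see that $\varphi_0\ne0$ we use the unique continuation theorem \cite{AKS}, \cite[Section 17.2]{Hoermander} in the following form. Let $\mathbf a$ be real, symmetric, positive definite and locally Lipschitz on a connected open set, and let $q$ be locally bounded. Then an $H^1_{\mathrm{loc}}$-solution of $-\dv(\mathbf a\nabla u)+qu=0$ which vanishes on a non-empty open subset is zero.

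If $\varphi_0=0$, then $\gamma_1u_0=0$ on $\Sigma_\ell$ by \eqref{eq:green}, so both Cauchy data of $u_0$ vanish there. Add to $\Omega$ a small ball centred on $\Sigma_\ell$, extend the coefficients smoothly to it, and extend $u_0$ by zero. The extension is a weak solution which vanishes on an open set. Thus $u_0=0$, which contradicts Lemma \ref{lemma:pole}. \qed

\end{document}
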